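\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sig}{sig}

\title{On the number of real solutions to typical Kuramoto equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kuramoto equations of a generic complete network of $N$ identical oscillators have about $4^N$ complex solutions, of which $2^{N-1}$ are real for trivial reasons. We determine the exponential growth rate of the number of real solutions of a typical network. If the coupling coefficients are independent standard Gaussians, then with probability tending to one there are $(\Lambda+o(1))^N$ real solutions, where $\Lambda=2.2225\ldots$ is an explicit constant. The expected number grows at the same rate. All but an exponentially small fraction of the real solutions are saddles with about $N/2$ unstable directions.
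\end{abstract}

\section{Introduction}

A Kuramoto network \cite{Kur} consists of $N$ phase oscillators joined by symmetric coupling coefficients $k_{ij}$. When the oscillators share one natural frequency, the synchronized states are the real solutions of
\begin{equation}\label{eq:kur}
 \sum_{j=1}^N k_{ij}\sin(\theta_i-\theta_j)=0\qquad\text{for } i=1,\dots,N,
\end{equation}
taken up to a common rotation. The same equations describe a lossless power network without injections.

The complex solutions are well understood. Baillieul and Byrnes \cite{BB} bounded the number of isolated ones by $\binom{2N-2}{N-1}$. Chen, Korchevskaia and Lindberg \cite{CKL} proved that the generic complex root count of any connected network is the normalized volume of its adjacency polytope, which is $\binom{2N-2}{N-1}$ for the complete graph.

Only real solutions are states of the network, and much less is known about them. There are always $2^{N-1}$ \emph{trivial} solutions, whose phase differences are all $0$ or $\pi$. Sharp or asymptotically sharp counts are known for special families, such as cycles \cite{LZBL} and rank-one couplings \cite{CHHM}. The real count has no generic value, so Lindberg, Zachariah, Boston and Lesieutre \cite{LZBL} studied its distribution when $(k_{ij})$ is uniform on a sphere. They sampled this distribution for complete graphs with $N\le 8$. Erg\"ur, Lindberg and Miller \cite{ELM} computed the expected count for a related system of unstructured Gaussian quadrics. For \eqref{eq:kur} itself, the results we are aware of only place the growth rate between $2^N$ and $4^N$.

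\begin{question}\label{q1}
How many real solutions does a typical large complete network have?
\end{question}

We answer this question on the exponential scale, in the model of \cite{LZBL}. Theorem~\ref{thm:main} states that the count is $(\Lambda+o(1))^N$, both in expectation and with probability tending to one, where
\[
 \Lambda=\max_{t\ge0}\int_{\RR}\sqrt{x^2+t^2}\;e^{-(x^2+t^2)/2}\,dx=2.2225\ldots
\]
Thus the trivial solutions are exponentially rare among the real ones, and the real solutions are exponentially rare among the complex ones.

\begin{question}\label{q2}
How stable is a typical real solution?
\end{question}

Corollary~\ref{cor:index} shows that almost all real solutions have about $N/2$ unstable directions.

The solutions of \eqref{eq:kur} are the critical points of the mean-field XY spin glass. In that language, Theorem~\ref{thm:main} says that the quenched and annealed complexities agree. Mean numbers of metastable states of vector spin glasses were computed in the physics literature \cite{BM,YM}. For spherical models, mean numbers of critical points were found in \cite{Fyo,ABC}, and Subag \cite{Sub} proved concentration by the second moment method. Those proofs exploit rotational symmetry and a Hessian that is a shifted GOE matrix. A product of circles offers neither.

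Our proof has three main ingredients. First, we weight each solution by the inverse of its Jacobian determinant, which removes all determinants from the second moment. Second, the optimization over pairs of configurations reduces to an identity in polar coordinates (Lemma~\ref{lem:polar}). Third, an analyticity argument turns a bounded second moment into a statement of probability $1-o(1)$ (Lemma~\ref{lem:01}). It takes the place of small subgraph conditioning \cite{RW}.

Section~\ref{sec:prelim} collects the Gaussian estimates. Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:second} studies the weighted count, and Section~\ref{sec:main} uses it to answer both questions. Section~\ref{sec:concl} lists what remains open. Two elementary inequalities are proved in Appendix~\ref{app}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $|\cdot|$ for Euclidean and Frobenius norms, $\|\cdot\|$ for the operator norm, and $\oint$ for the average over independent uniform angles. The centered Gaussian density with covariance $\Sigma$ is $\phi_\Sigma$, and $g$ is a standard normal variable with density $\phi$. The signature of a symmetric matrix is $\sig$. Positive constants $c,C$ do not depend on $N$ or $\theta$, but may depend on fixed small parameters. ``With high probability'' means with probability $1-o(1)$.

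\subsection{Random Kuramoto networks}

Since \eqref{eq:kur} is homogeneous in the couplings, the uniform law on a sphere and the Gaussian law give the same root count. Let $K$ be a GOE matrix: it is symmetric, with independent centered Gaussian entries $K_{ij}$, $i\le j$, of variance $(1+\delta_{ij})/N$. Its diagonal does not affect \eqref{eq:kur}. Let $\cN$ be the number of real solutions, up to rotation, for $k_{ij}=K_{ij}$. Gaussian concentration gives $\PP(\|K\|>6)\le 2e^{-4N}$.

Put $e_i=(\cos\theta_i,\sin\theta_i)^\top$ and $f_i=(-\sin\theta_i,\cos\theta_i)^\top$. Let $X\in\RR^{N\times2}$ have rows $\sqrt2\,e_i^\top$, and let $G=X^\top X/N$. The eigenvalues of $G$ are $1\pm m$, where $m=|\frac1N\sum_j e^{2\ii\theta_j}|$. We set $s=\sqrt{1-m^2}$. A configuration is trivial exactly when $m=1$.

Write the rows of $H=KX$ as
\[
 h_i=\ell_ie_i+F_if_i .
\]
Then $\sum_iF_i=0$, and \eqref{eq:kur} reads $F=0$. The derivative of $F$ in $\theta$ is $-J$, where
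\[
 J=\diag(\ell)-W(K),\qquad W(K)_{ij}=\sqrt2\,K_{ij}\,e_i\cdot e_j .
\]
The unstable directions of a solution correspond to the negative eigenvalues of $J$. We have $J\one=0$. Deleting the last row and column gives a matrix $J^\circ$ with $\det J^\circ=\frac1N\det(J|_{\one^\perp})$. When $\|K\|\le6$, the maps $\ell$, $F$ and $J$ are $CN$-Lipschitz in $\theta$.

\subsection{The weights}

Let $\psi_t(x)=\sqrt{x^2+t^2}$ and $\Psi(t)=\EE\psi_t(g)$, so that $\Lambda=\sqrt{2\pi}\max_t e^{-t^2/2}\Psi(t)$. The substitution $g=t\sinh u$ gives, in terms of modified Bessel functions,
\[
 \sqrt{2\pi}\,e^{-t^2/2}\Psi(t)=2xe^{-x}\bigl(\mathsf K_0(x)+\mathsf K_1(x)\bigr),\qquad x=t^2/4 .
\]
The maximizer $t_*$ is determined by $\mathsf K_0=2x(\mathsf K_0+\mathsf K_1)$. With $\psi_*=\psi_{t_*}$ and $\Psi_*=\Psi(t_*)$, the standard series give
\begin{equation}\label{eq:num}
 t_*^2=0.3906\ldots,\qquad \beta:=1-t_*^2=0.609\ldots,\qquad \Psi_*^2=1.161\ldots
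\end{equation}
A \emph{weight} is a function $\psi$ of the form $\psi_t$ or $\psi_t*\phi_{\varepsilon^2}$ with $t>0$. To it we attach the probability density $\mu_\psi=\psi\phi/\EE\psi(g)$ and the even function $\chi(x)=\EE\psi(x+g)/\EE\psi(g)$.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(a)] $\Psi(t)^2\le\Psi_*^2(\beta+t^2)$ for all $t$.
\item[(b)] Every weight has $0\le\chi''\le\chi''(0)\le1$. For $\psi_*$ we have $\chi''(0)=\beta$.
\item[(c)] Let $u_1,\dots,u_N$ be independent, each with a law $\mu_\psi$ for some weight. Let $0\preceq P\preceq I$ have rank at most $3$. For $0\le\kappa\le\frac14$,
\[
 \EE\exp\bigl(\tfrac{1+\kappa}4u^\top Pu\bigr)\le N^Ce^{4\kappa^2N}.
\]
The left side is $O(1)$ if $\kappa\le\frac17$ and all the weights have $\chi''(0)\le\frac58$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the reverse Minkowski inequality, $\Psi^2$ is concave as a function of $t^2$. The right side is its tangent at $t_*^2$.

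(b) The function $\psi''$ is nonnegative, even and unimodal, and convolution with $\phi$ preserves these properties. Also $\EE\psi''(g)=\EE g\psi'(g)\le\EE|g|\le\EE\psi(g)$. For $\psi_*$, maximality gives $\EE[1/\psi_*(g)]=\Psi_*$, so $\EE g\psi_*'(g)=\beta\Psi_*$.

(c) The exponential is the average of $e^{\zeta\cdot u}$, where $\zeta$ is a linear image of a standard Gaussian $\xi\in\RR^3$ and $|\zeta|^2\le\frac{1+\kappa}2|\xi|^2$. By (b), $\EE e^{xu_i}=e^{x^2/2}\chi(x)\le e^{x^2/2}(1+\chi''(0)x^2/2)$. The last claim follows because $\frac47\cdot\frac{13}8<1$. For the first, put $x=(1+\kappa)|\xi|^2/(4N)$. By the AM--GM inequality, the integrand, including the density of $\xi$, is at most $\exp N(\log(1+x)-(1-2\kappa)x)$. The exponent is at most $4\kappa^2N$, and it is below $-Nx/4$ for large $x$.
\end{proof}

\subsection{The law of the local fields}

For $A,Z\in\RR^{N\times k}$,
\begin{equation}\label{eq:cov}
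 \operatorname{Var}\langle A,KZ\rangle=\tfrac1N|AZ^\top|^2+\tfrac1N\tr\bigl((Z^\top A)^2\bigr).
\end{equation}
The first term is the covariance form of independent rows with covariance $Z^\top Z/N$. The second has rank at most $k^2$ and is bounded in absolute value by the first.

\begin{lemma}\label{lem:density}
Let $m<1$ and $\tilde H=HG^{-1/2}$. Let $\mathsf P$ be the orthogonal projection onto the three-dimensional space $\{XG^{-1/2}B: B=B^\top\}$. Then $(\ell,F_1,\dots,F_{N-1})$ has density
\[
 \tfrac12s\sqrt{\pi N}\;e^{|\mathsf P\tilde H|^2/4}\prod_i\phi_G(h_i).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, $\tilde H$ has covariance $I+\mathsf P-nn^\top$, where the unit vector $n$ spans $\{XG^{-1/2}B:B=-B^\top\}$. Up to sign, $\langle n,\tilde H\rangle=\sum_iF_i/(s\sqrt N)$. Changing variables gives the formula.
\end{proof}

Let $\Pi$ project onto the orthogonal complement of the columns of $X$. Then $\Pi K\Pi$ is independent of $H$. Using extra randomness, extend it to a GOE matrix $\tilde K$ that is independent of $H$ and satisfies $\Pi\tilde K\Pi=\Pi K\Pi$. Put
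\[
 \tilde J=\diag(\ell)-W(\tilde K),\qquad \cD_\eta(A)=\log|\det(A+\ii\eta I)|.
\]
The matrix $K-\tilde K$ has rank at most $4$, so $J-\tilde J$ has rank at most $8$. Hence
\begin{equation}\label{eq:rank}
 |\cD_\eta(J)-\cD_\eta(\tilde J)|\le8\log\bigl(1+\sqrt2\,\|K-\tilde K\|/\eta\bigr),\qquad|\sig J-\sig\tilde J|\le16 .
\end{equation}

\subsection{Jacobian determinants}

Random determinants of this kind are treated in general in \cite{BBM}. We need bounds that are uniform in $\theta$ and $\ell$. We obtain them by Gaussian interpolation, choosing the path adaptively as in \cite{BaM}. Let $S_{ij}=2(e_i\cdot e_j)^2/N$. The matrix $S$ is positive semidefinite, and its row sums are $e_i^\top Ge_i$.

\begin{lemma}\label{lem:det}
Fix $\eta>0$.
\begin{enumerate}
\item[(a)] For every $\theta$ and every fixed $\ell$ there is a $2\times2$ matrix $Y$ with $0\preceq Y\preceq(2/\eta)I$ such that, with $y_i=e_i^\top Ye_i$,
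\[
 \EE\,\cD_\eta(\tilde J)\le\sum_i\log\psi_{y_i+\eta}(\ell_i)-\tfrac N4\tr Y^2+C .
\]
\item[(b)] Suppose $G=I$, and the $\ell_i$ have law $\mu_\psi$ and are independent of each other and of $\tilde K$. Then
\[
 \EE\,\cD_\eta(\tilde J)\ge\sum_i\EE\log\psi_*(\ell_i)-\tfrac N2t_*^2-C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in[0,1]$ and $y\in[0,\infty)^N$, let
\[
 R=\bigl(\diag(\ell+\ii y)+\ii\eta I-\sqrt u\,W(\tilde K)\bigr)^{-1},\qquad\Phi(u,y)=-\EE\log|\det R| .
\]
Then $\|R\|\le1/\eta$. Write $\EE R_{ii}=q_i-\ii p_i$, where $0\le p_i\le1/\eta$. We have $\partial\Phi/\partial y_i=p_i$, and Gaussian integration by parts gives
\[
 \partial_u\Phi=-\tfrac12\operatorname{Re}\sum_{i,j}S_{ij}\,\EE(R_{ii}R_{jj}+R_{ij}^2).
\]
The terms $R_{ij}^2$ contribute $O(1)$. Moreover $\sum S_{ij}R_{ii}R_{jj}=\frac2N\tr T^2$ with $T=\sum_iR_{ii}e_ie_i^\top$. The entries of $T$ have variance $O(N)$. This follows from the Poincar\'e inequality in $\tilde K$ and, in case (b), from the fact that changing one $\ell_i$ changes $R$ by a rank-one matrix of norm at most $2/\eta$. Therefore
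\[
 \partial_u\Phi=\tfrac12p^\top Sp-\tfrac12q^\top Sq+O(1).
\]

For (a), solve $\dot y=-Sp(u,y)$ backwards from $y(1)=0$. The solution stays nonnegative, and along it $\frac d{du}\Phi\le-\frac12p^\top Sp+C$. With $\bar p=\int_0^1p\,du$, convexity gives $\Phi(1,0)\le\Phi(0,S\bar p)-\frac12\bar p^\top S\bar p+C$. Take $Y=\frac2N\sum_j\bar p_je_je_j^\top$.

For (b), the symmetry $(\ell,\tilde K)\mapsto(-\ell,-\tilde K)$ gives $q=0$. Also $S\one=\one$. Along $y=(1-u)t_*\one$ we get $\frac d{du}\Phi=\frac12(p-t_*\one)^\top S(p-t_*\one)-\frac N2t_*^2+O(1)$. Integrate over $u$.
\end{proof}

\section{Upper bound on the real root count}\label{sec:upper}

Configurations whose phases gather near an axis can have larger Jacobian determinants. The following inequality, proved in Appendix~\ref{app}, shows that they are too rare to benefit from this.

\begin{lemma}\label{lem:angle}
Let $G$ have eigenvalues $1\pm m$ with $m<1$, and let $a=e^\top G^{-1}e$ for a unit vector $e$. There is $\lambda\in[0,2]$ such that
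\[
 \oint\frac{e^{\lambda(1-a)}}{sa}\le e^{-5m^2/24}.
\]
\end{lemma}

Let $\cN_\varepsilon$ be the number of real solutions with $|\sig J|\ge\varepsilon N$.

\begin{proposition}\label{prop:upper}
We have $\limsup(\EE\cN)^{1/N}\le\Lambda$. For every $\varepsilon>0$, $\limsup(\EE\cN_\varepsilon)^{1/N}<\Lambda$.
\end{proposition}

\begin{proof}
\emph{Nearly trivial solutions.} At a trivial configuration with sign vector $v$, adding $\sigma vv^\top/N$ to $K$ adds $\sqrt2\,\sigma I$ to $J|_{\one^\perp}$. The component of $K$ in this direction is an independent Gaussian of variance $2/N$. So, outside an event of probability at most $4^{-N}$, we have $\|K\|\le6$ and $\|(J|_{\one^\perp})^{-1}\|\le e^{3N}$ at all trivial configurations. The Lipschitz bound on $J$ then excludes nontrivial solutions with $1-m\le e^{-7N}$.

Where $m<1$, the vector $(F_1,\dots,F_{N-1})$ is a nondegenerate Gaussian. Hence almost surely all solutions are nondegenerate, and $\cN\le4^N$ by \cite{BB}. Since $\Lambda>2$, it suffices to count solutions with $1-m\ge e^{-7N}$ on the event $\|K\|\le6$. By the Kac--Rice formula \cite[Ch.~6]{AW}, their expected number is the integral over $\{\theta_N=0\}$ of
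\[
 \mathcal I(\theta)=\int p_\theta(\ell,0)\;\EE\bigl[\,|\det J^\circ|\,1_{\|K\|\le6}\bigm|\ell,\,F=0\bigr]\,d\ell ,
\]
where $p_\theta$ is the density in Lemma~\ref{lem:density}.

\emph{Integration over $\ell$.} Fix $\eta>0$. By \eqref{eq:rank}, $|\det J^\circ|\le C(1+\|\tilde K\|)^8e^{\cD_\eta(\tilde J)}$ when $\|K\|\le6$. The function $\cD_\eta(\tilde J)$ is $O(\sqrt N)$-Lipschitz in $\tilde K$, so it is sub-Gaussian with a bounded constant. Given $\ell$, our bound on $|\det J^\circ|$ therefore has $L^2$ norm at most $C\exp\EE\cD_\eta(\tilde J)$.

Apply Lemma~\ref{lem:det}(a), round $Y$ to a $1/N$-net of positive semidefinite matrices, and sum over the $O(N^3)$ points of the net. Put
\[
 a_i=e_i^\top G^{-1}e_i,\qquad b_i=e_i^\top Ge_i,\qquad u_i=\sqrt{a_i}\,\ell_i,\qquad t_i=\sqrt{a_i}\,(y_i+2\eta).
\]
At $F=0$ we have $|\mathsf P\tilde H|^2=u^\top Pu$, with $P$ as in Lemma~\ref{lem:weights}(c). Thus
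\begin{equation}\label{eq:I}
 \mathcal I(\theta)\le N^Cs\sum_Ye^{-\frac N4\tr Y^2}\;\EE e^{u^\top Pu/4}\;\prod_i\frac{\Psi(t_i)}{\sqrt{2\pi}\,sa_i},
\end{equation}
where the $u_i$ are now independent with laws $\mu_{\psi_{t_i}}$. The expectation is at most $N^C$. Since $\Psi$ is $1$-Lipschitz, $\Psi\ge\sqrt{2/\pi}$ and $\sum_ia_i=N$, replacing $t_i$ by $\sqrt{a_i}\,y_i$ costs a factor of at most $e^{3\eta N}$.

\emph{Elimination of $Y$.} Since $S$ has nonnegative entries and row sums $b_i$, we have $S\preceq\diag(b)$. The Gram matrix of the functionals $Y\mapsto y_i$ is $\frac N2S$, so $\sum_iy_i^2/b_i\le\frac N2\tr Y^2$.

Rotate so that $G=\diag(1+m,1-m)$. The numbers $\gamma_i=\cos2\theta_i$ then have mean $m$. So $a_ib_i=(1-m^2\gamma_i^2)/(1-m^2)$ is at least $1$ and has mean at most $1+m^2$. The derivative of $\log x+\beta/x$ is at most $1/(4\beta)<\frac5{12}$. Therefore
\[
 \log(\beta+a_iy_i^2)\le\log(a_ib_i)+\frac{\beta+a_iy_i^2}{a_ib_i}-1\le-t_*^2+\tfrac5{12}(a_ib_i-1)+\frac{y_i^2}{b_i}.
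\]
Combining these facts with Lemma~\ref{lem:weights}(a) gives
\begin{equation}\label{eq:I2}
 \mathcal I(\theta)\le N^Ce^{3\eta N}\Bigl(\frac\Lambda{2\pi}\Bigr)^N\cdot s\,e^{5m^2N/24}\prod_i\frac1{sa_i}.
\end{equation}

\emph{Integration over $\theta$.} The positive definite matrices of trace $2$ form the Klein model of the hyperbolic plane. At distance $d$ from $I$ we have $s=1/\cosh d$. Take a maximal $1/N$-separated set of matrices $G'$ in the ball $1-m\ge e^{-7N}$, which has radius $O(N)$. Comparing areas gives $\sum_{G'}s'\le CN^3$.

If $G(\theta)$ is within $1/N$ of $G'$, then $e^{-2/N}G'\preceq G\preceq e^{2/N}G'$, and so $\sum_i(1-a_i')=O(1)$. The last factor of \eqref{eq:I2} is then at most
\[
 Cs'e^{5m'^2N/24}\prod_i\frac{e^{\lambda'(1-a_i')}}{s'a_i'} .
\]
By Lemma~\ref{lem:angle}, this has average at most $Cs'$ over the whole torus. The expected count is thus at most $N^Ce^{3\eta N}\Lambda^N$, and $\eta$ is arbitrary.

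\emph{The signature.} To count $\cN_\varepsilon$, use \eqref{eq:rank} and the Cauchy--Schwarz inequality. This inserts the factor $\PP(|\sig\tilde J|\ge\varepsilon N-16\mid\ell)^{1/2}$ into the expectation in \eqref{eq:I}. For independent symmetric $\ell_i$, the variable $\sig\tilde J$ has mean zero. It changes by at most $4$ when $(\ell_i,\tilde K_{i1},\dots,\tilde K_{ii})$ is resampled. So the event has probability at most $2e^{-c\varepsilon^2N}$, with $c$ absolute. By H\"older's inequality and Lemma~\ref{lem:weights}(c), the expectation is at most $N^C\exp(4\kappa^2N-c\kappa\varepsilon^2N/2)$. Choose $\kappa$ small, and then $\eta$ smaller.
\end{proof}

\section{A weighted count of approximate solutions}\label{sec:second}

\subsection{The weighted count}

Fix a small $\varepsilon>0$ and let $\psi=\psi_**\phi_{\varepsilon^2}$. Then $\psi_*\le\psi\le(1+2\varepsilon)\psi_*$. By \eqref{eq:num} and Lemma~\ref{lem:weights}(b), we may assume that
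\begin{equation}\label{eq:psi}
 \chi''(0)\le0.62\le\tau:=\frac1{1+\varepsilon^2},\qquad\frac{\EE\psi(g+d)^2}{(\EE\psi(g))^2}\le1.2+0.87d^2\quad\text{for all }d\in\RR.
\end{equation}

Define a probability measure $\nu$ on the configurations with $G=I$ as follows. Draw $\theta_1,\dots,\theta_{N-2}$ uniformly, conditioned on $|\sum_{j\le N-2}e^{2\ii\theta_j}|\le2$. Then choose uniformly one of the eight pairs $(\theta_{N-1},\theta_N)$ that make $m=0$. The conditioning event has probability at least $1/N$, because a sum of $n\ge2$ uniform unit vectors lies in the unit disc with probability $1/(n+1)$ \cite{Klu}. The measure $\nu$ is invariant under each flip $\theta_j\mapsto\theta_j+\pi$.

Let $\delta=N^{-20}$ and $r=1-\delta^2$. Define
\[
 L_\theta=\delta\prod_i\frac{\sqrt{2\pi}}{\EE\psi(g)}\,(\psi*\phi_{\delta^2})(\sqrt r\,\ell_i)\;\phi_{\delta^2}(\sqrt r\,F_i),\qquad L=\int L_\theta\,d\nu(\theta).
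\]
Roughly, $L$ counts each solution with a weight proportional to $\prod_i\psi(\ell_i)/|\det J^\circ|$.

To compute moments, let $w$ be the measure on $\RR^2$ that is carried by the first axis and has density $\sqrt{2\pi}\,\psi/\EE\psi(g)$ there. We always read the $i$-th row of an $N\times2$ matrix in the frame $(e_i,f_i)$. Let
\[
 \hat H=\sqrt r\,(KX+\xi n)+\delta Z,
\]
where $\xi\in\RR$ and $Z\in\RR^{N\times2}$ are independent standard Gaussians and $n$ has rows $f_i^\top/\sqrt N$. Then $L_\theta$ is the integral, against $w^{\otimes N}$, of the conditional density of $\hat H$ given $K$. Indeed, since $\sum_iF_i=0$, averaging over $\xi$ only produces the factor $\EE e^{-r\xi^2/(2\delta^2)}=\delta$.

The covariance of $\hat H$ is $I+r\mathsf P$. So $\hat H$ is a standard Gaussian shifted by $\sqrt{r/N}\,XB$, where $B$ is a standard Gaussian in the space of symmetric $2\times2$ matrices. A row shifted by $\zeta\in\RR^2$ contributes the factor
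\[
 v(\zeta)=\chi(\zeta_1)e^{-\zeta_2^2/2},\qquad e^{-|\zeta|^2/2}\le v(\zeta)\le e^{0.31|\zeta|^2}.
\]
Hence
\begin{equation}\label{eq:first}
 c\le\EE L_\theta\le C .
\end{equation}

For $\rho\in[0,1]$, let $K'=\rho K+\sqrt{1-\rho^2}\,K''$, where $K''$ is an independent copy of $K$. We study
\[
 R_{\theta\theta'}(\rho)=\EE\,L_\theta(K)L_{\theta'}(K'),\qquad R_N(\rho)=\iint R_{\theta\theta'}(\rho)\,d\nu\,d\nu .
\]
Let $Q=X^\top X'/N$. For a $2\times2$ matrix $M$ and $z=(\zeta,\zeta')$, put
\[
 \Gamma(M)=\begin{pmatrix}I&M\\M^\top&I\end{pmatrix},\qquad V(M;z)=\int\phi_{\Gamma(M)}(h-z)\,d(w\otimes w)(h).
\]
Let $M_i$ be the matrix $r\rho Q$ written in the frames $(e_i,f_i)$ and $(e_i',f_i')$.

\subsection{Equidistributed pairs}

Let $\mathcal E_q$ be the set of pairs $(\theta,\theta')$ such that $|\frac1N\sum_ie^{\ii(j\theta_i+k\theta_i')}|\le q$ for all integers $j,k$ with $0<|j|+|k|\le4$. Hoeffding's inequality gives
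\begin{equation}\label{eq:hoeff}
 (\nu\otimes\nu)(\mathcal E_q^c)\le N^Ce^{-cq^2N}.
\end{equation}
The function $V$ is holomorphic for small complex $M$ and all $z\in\CC^4$. Put $\tau_1=\tau$, $\tau_2=1$ and $|z|_\tau^2=\sum_a\tau_a(|\zeta_a|^2+|\zeta_a'|^2)$.

\begin{lemma}\label{lem:local}
For every $\varepsilon'>0$, all sufficiently small complex $M$, and all $z\in\CC^4$,
\[
 \log|V(M;z)|\le\tfrac12\sum_{a,b}\tau_a\tau_b|M_{ab}|^2+\tfrac12|z|_\tau^2+\varepsilon'(|M|^2+|z|^2).
\]
\end{lemma}

\begin{proof}
We have $V(0;z)=v(\zeta)v(\zeta')$ and $\partial V/\partial M_{ab}=\partial^2V/\partial\zeta_a\partial\zeta_b'$. With $d_1=\chi''(0)$ and $d_2=-1$, this gives
\[
 \log V=\tfrac12\sum_{a,b}d_ad_bM_{ab}^2+\tfrac12\sum_ad_a(\zeta_a^2+\zeta_a'^2)+O(|M|^3+|z|^3).
\]
So the claim holds for small $z$.

Next, $\chi$ is a multiple of $\psi_**\phi_{1/\tau}$, so $|\chi(x+\ii y)|\le e^{\tau y^2/2}\chi(x)$. Hence $|V(0;z)|\le e^{|z|_\tau^2/2}$. By continuity, the claim holds for small $M$ on any compact set of nonzero $z$.

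Finally, move the convolution with $\phi_{\varepsilon^2}$ from $\psi$ to the Gaussian in the definition of $V$. Its inverse covariance becomes $\diag(\tau,1,\tau,1)+O(|M|)$. Taking absolute values under the integral gives $|V|\le C(1+|z|)^2\exp(\frac12|z|_\tau^2+C|M||z|^2)$. This covers large $z$.
\end{proof}

\begin{proposition}\label{prop:local}
There are $q>0$ and $\rho_0>1$ such that $R_N^0=\iint_{\mathcal E_q}R_{\theta\theta'}\,d\nu\,d\nu$ extends holomorphically to $|\rho|<\rho_0$ and is bounded there uniformly in $N$.
\end{proposition}

\begin{proof}
Let $B,B'$ be standard Gaussian symmetric $2\times2$ matrices. Let $\Xi$ be a $2\times2$ matrix of complex Gaussians with $\EE|\Xi_{ab}|^2=1$. Take them all independent, and let $z_i\in\CC^4$ consist of the $i$-th rows of
\[
 \sqrt{r/N}\,(XB+\rho X'\Xi)\qquad\text{and}\qquad\sqrt{r/N}\,(X'B'+X\Xi^*).
\]
By \eqref{eq:cov}, the cross-covariance of $\hat H$ and $\hat H'$ is the bilinear form
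\[
 r\rho\bigl(\tr(AQA'^\top)+\tfrac1N\tr(X'^\top A\,X^\top A')\bigr).
\]
Comparing characteristic functions gives
\begin{equation}\label{eq:HS}
 R_{\theta\theta'}(\rho)=\EE\prod_iV(M_i;z_i)
\end{equation}
for small real $\rho$, where all the integrals converge absolutely.

On $\mathcal E_q$, the empirical mean of a trigonometric polynomial of degree at most $4$ differs from its uniform average by $O(q)$ times the size of its coefficients. With $\bar\tau=(1+\tau)/2<1$, computing the uniform averages gives, for $|\rho|\le2$,
\begin{align*}
 \sum_i|z_i|_\tau^2&\le(\bar\tau+Cq)\bigl(|B|^2+|B'|^2+(1+|\rho|^2)|\Xi|^2\bigr),\\
 \sum_i\sum_{a,b}\tau_a\tau_b|(M_i)_{ab}|^2&\le(\bar\tau^2+Cq)\,|\rho|^2N|Q|^2 .
\end{align*}
Here we used $2\oint(e^\top Be)^2\ge\frac12|B|^2$ and $\oint|e^\top Ae'|^2=\frac14|A|^2$. Fix $\vartheta\in(\bar\tau,1)$. Choose $\varepsilon'$ and $\rho_0-1$ small, and then $q$ small. Since $|Q|\le Cq$, Lemma~\ref{lem:local} applies and gives
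\[
 \prod_i|V(M_i;z_i)|\le\exp\tfrac\vartheta2\bigl(N|Q|^2+|B|^2+|B'|^2+2|\Xi|^2\bigr).
\]
So the right side of \eqref{eq:HS} is holomorphic for $|\rho|<\rho_0$ and is at most $Ce^{\vartheta N|Q|^2/2}$ in modulus. The left side is analytic on $[0,1)$ and continuous at $1$, by its Hermite expansion. Hence \eqref{eq:HS} holds on $[0,1]$.

It remains to integrate $e^{\vartheta N|Q|^2/2}$ over $\mathcal E_q$. Keep only the conditions with $j$ and $k$ both even, which are invariant under flips. Averaging over the flips gives, for every real $2\times2$ matrix $A$,
\[
 \EE\,e^{\sqrt N\langle A,Q\rangle}\le\exp\Bigl(\tfrac2N\sum_i(e_i^\top Ae_i')^2\Bigr)\le e^{(1+Cq)|A|^2/2}.
\]
Now average over Gaussian $A$ with variance $\vartheta$. The integral is at most $(1-\vartheta(1+Cq))^{-2}$, which is finite for small $q$.
\end{proof}

\subsection{The remaining pairs}

Now $\rho$ is real. Let $\Gamma=\Gamma(M)$ with $\|M\|<1$. For unit vectors $e,e'$, define $\alpha,\alpha',\omega$ by
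\[
 (xe,x'e')^\top\Gamma^{-1}(xe,x'e')=\alpha x^2+\alpha'x'^2-2\omega\sqrt{\alpha\alpha'}\,xx' ,
\]
and put
\[
 U=2\pi\iint\phi_\Gamma(xe,x'e')\,dx\,dx',\qquad y=\tfrac12(e,e')^\top\Gamma^{-1}(e,e').
\]
The following inequality controls all overlaps at once.

\begin{lemma}\label{lem:polar}
Let $\mathsf m(\omega)=\sqrt{1-\omega^2}+\omega\arcsin\omega$ and
\[
 \mathfrak q_\Gamma(e,e')=\frac{U\,\mathsf m(\omega)}{\sqrt{\alpha\alpha'}\,(1-\omega)} .
\]
Then $\oint\mathfrak q_\Gamma=1$ and $U\,(1+\omega^2/2)\le y\,\mathfrak q_\Gamma$.
\end{lemma}

\begin{proof}
Two standard normals with correlation $\omega$ satisfy $\EE|gg'|=\frac2\pi\mathsf m(\omega)$. Using polar coordinates in both planes,
\[
 1=\int_{\RR^4}\phi_\Gamma=\pi^2\oint\iint|xx'|\,\phi_\Gamma(xe,x'e')\,dx\,dx'=\oint\frac{U\,\mathsf m(\omega)}{\sqrt{\alpha\alpha'}\,(1-\omega^2)} .
\]
The map $e'\mapsto-e'$ fixes the last integrand and negates $\omega$. So multiplying that integrand by $1+\omega$ does not change its average, and $\oint\mathfrak q_\Gamma=1$. The inequality follows from $\mathsf m(\omega)\ge1+\omega^2/2$ and $\sqrt{\alpha\alpha'}\,(1-\omega)\le y$.
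\end{proof}

The next lemma, proved in Appendix~\ref{app}, shows that the weights $\psi$ cost less than the factor $1+\omega^2/2$ just gained.

\begin{lemma}\label{lem:pair}
Let $(x,x')$ be Gaussian with mean $d\in\RR^2$, nonsingular covariance $D$, variances at most $1$, and correlation $\omega$. Then
\[
 \frac{\EE\,\psi(x)\psi(x')}{(\EE\psi(g))^2}\le(1+0.4\,\omega^2)\exp\bigl(0.495\,d^\top D^{-1}d\bigr).
\]
\end{lemma}

\begin{proposition}\label{prop:global}
$R_N-R_N^0\to0$ uniformly on $[0,1]$.
\end{proposition}

\begin{proof}
Put $\lambda=r\rho$ and $\Gamma=\Gamma(\lambda Q)$. Omit $\xi$ from the definition of $\hat H$, which only drops the factor $\delta$. Let $\Sigma$ be the resulting covariance of $(\hat H,\hat H')$, and let $\Sigma_0$ be the covariance of independent rows with covariance $\Gamma$. The matrix $\Sigma$ is affine in $\rho$. So \eqref{eq:cov} gives $\delta^2I\preceq\Sigma\preceq2\Sigma_0$, and $\Sigma-\Sigma_0$ has rank at most $16$.

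Hence $\Sigma\preceq\Sigma_1:=\Sigma_0^{1/2}(I+P)\Sigma_0^{1/2}$ for a projection $P$ of rank at most $16$, and $\phi_\Sigma\le N^C\phi_{\Sigma_1}$. This gives
\[
 R_{\theta\theta'}\le N^C\,\EE\prod_iV(M_i;z_i),
\]
where the $z_i$ are real Gaussian shifts and $\sum_iz_i^\top\Gamma(M_i)^{-1}z_i$ is chi-square with at most $16$ degrees of freedom.

In $V(M_i;z_i)$, the density of the two $f$-components at zero is at most $U_i/(2\pi)$. Given that they vanish, the two $e$-components satisfy the hypotheses of Lemma~\ref{lem:pair}, with correlation $\omega_i$ and with $d^\top D^{-1}d\le z_i^\top\Gamma(M_i)^{-1}z_i$. Since $0.495<\frac12$, Lemmas~\ref{lem:pair} and~\ref{lem:polar} yield
\begin{equation}\label{eq:pairbound}
 R_{\theta\theta'}\le N^C\prod_iU_i(1+0.4\,\omega_i^2)\le N^C\prod_i\mathfrak q_\Gamma(e_i,e_i')\cdot\prod_iy_i\,\frac{1+0.4\,\omega_i^2}{1+0.5\,\omega_i^2}.
\end{equation}

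We bound the last product. If $q_1,q_2$ are the singular values of $Q$, then
\[
 \sum_iy_i=\frac N4\tr\bigl(\Gamma^{-1}\Gamma(Q)\bigr)=\frac N2\sum_{a=1}^2\frac{1-\lambda q_a^2}{1-\lambda^2q_a^2}\le N .
\]
Let $x_i=\lambda^2|Q^\top e_i|^2\in[0,1]$. These numbers have mean $|\lambda Q|^2/2$. We have $\alpha_i\ge1+x_i$ and $\alpha_i'\ge1$, so $y_i\ge(1+0.4x_i)(1-|\omega_i|)$. Hence either $|\omega_i|\ge x_i/10$ or $y_i\ge1+x_i/4$. In both cases the $i$-th factor is at most $\exp(y_i-1-cx_i^2)$. The last product in \eqref{eq:pairbound} is therefore at most $\exp(-cN|\lambda Q|^4)$.

Since $\Gamma\succeq\delta^2I$, we have $\mathfrak q_\Gamma\le N^C$, and $\log\mathfrak q_\Gamma$ is $N^C$-Lipschitz in $\Gamma$. At constant cost we may thus replace $\Gamma$ by a point of a net of size $N^C$. For each point of the net, $\iint\prod_i\mathfrak q_\Gamma\,d\nu\,d\nu\le N^C$, by Lemma~\ref{lem:polar} and the definition of $\nu$. So, for any fixed $q'>0$, the pairs with $|\lambda Q|\ge q'$ contribute at most $N^Ce^{-cq'^4N}$.

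If $|\lambda Q|<q'$ and $q'$ is small, then $U_i(1+0.4\,\omega_i^2)\le e^{Cq'^2}$. By \eqref{eq:hoeff}, such pairs outside $\mathcal E_q$ contribute at most $N^Ce^{(Cq'^2-cq^2)N}$. Take $q'$ small compared with $q$.
\end{proof}

\subsection{From a second moment to high probability}

A bounded second moment shows only that $L$ is large with positive probability. Analyticity beyond $\rho=1$ gives more. The proof uses the rotation of two Gaussian copies familiar from \cite{Pis}.

\begin{lemma}\label{lem:01}
Let $L_N\ge0$ be square integrable functions of standard Gaussian vectors, with $\EE L_N\ge c$. Let $R_N(\rho)$ be the expected product of the values of $L_N$ at two $\rho$-correlated inputs. Suppose that $R_N-R_N^0\to0$ on $[0,1]$, where the $R_N^0$ are holomorphic and uniformly bounded on a disc $|\rho|<\rho_0$ with $\rho_0>1$. Then $\PP(L_N\le a_N)\to0$ for every sequence $a_N\to0$.
\end{lemma}

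\begin{proof}
It suffices to show that every subsequence has a further subsequence along which $L_N$ converges to a law with no atom at $0$. By Montel's theorem, we may assume that $R_N^0\to\sum_dw_d\rho^d$, where $|w_d|\le C\kappa^{-d}$ for some $\kappa>1$.

We have $R_N(\rho)=\sum_dw_{N,d}\rho^d$, where $w_{N,d}$ is the squared norm of the Hermite component of $L_N$ of degree $d$. These functions are bounded by $R_N(1)$ on the unit disc. So $w_{N,d}\to w_d$ by Vitali's theorem, and also $\sum_dw_{N,d}\to\sum_dw_d$. Let $P_N$ be the Hermite expansion of $L_N$ truncated at a degree that tends to infinity slowly enough. Then $\EE(L_N-P_N)^2\to0$, and the component of $P_N$ of degree $d$ has squared norm at most $2C\kappa^{-d}$.

For independent standard Gaussian vectors $x,y$, let $u_N(t)=P_N(x\cos t+y\sin t)$. Only components of degree at least $|k|$ contribute to the $k$-th Fourier coefficient of $u_N$. So this coefficient has $L^2$ norm $O(\kappa^{-|k|/2})$. Along a subsequence, $u_N$ therefore converges in law to an almost surely real-analytic process $u$ on the circle. This process is stationary, $u(0)$ and $u(\pi/2)$ are independent, and $\EE u(0)\ge c$.

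Let $p=\PP(u(0)=0)$, so $p<1$. By stationarity, $p$ is the expected proportion of the circle on which $u$ vanishes. By analyticity, this equals $\PP(u\equiv0)$. By independence, $\PP(u\equiv0)\le p^2$. Hence $p=0$.
\end{proof}

\section{The typical real root count}\label{sec:main}

We now pass from approximate solutions to exact ones. Call $\theta$ \emph{good} if
\begin{enumerate}
\item[(G1)] $|F|\le N\delta$;
\item[(G2)] $\|(J|_{\one^\perp})^{-1}\|\le N^3$;
\item[(G3)] $\log|\det J^\circ|\ge\sum_i\log\psi_*(\ell_i)-\frac N2t_*^2-\varepsilon N$.
\end{enumerate}

\begin{lemma}\label{lem:good}
With high probability, $\int_{\mathrm{good}}L_\theta\,d\nu\ge1/N$.
\end{lemma}

\begin{proof}
By \eqref{eq:first} and Propositions~\ref{prop:local} and~\ref{prop:global}, Lemma~\ref{lem:01} applies to $L$. By Markov's inequality, it then suffices to show that the configurations that are not good contribute $o(1)$ to $\EE[L\,1_{\|K\|\le6}]$. We work on the event $\|K\|\le6$.

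If (G1) fails, then $L_\theta\le N^{CN}e^{-N^2/3}$.

For (G2), we may assume $|\frac1N\sum_je^{4\ii\theta_j}|\le\frac12$, by Hoeffding's inequality and \eqref{eq:first}. Since $S_{ij}=\frac1N(1+\cos2(\theta_i-\theta_j))$, we then have $S\preceq\frac34I$ on $\one^\perp$. Write $K=\sigma XX^\top/N+K^\perp$, where $\sigma$ has variance $1/N$ and is independent of $K^\perp$. Note that $|\sigma|\le\|K\|$. Increasing $\sigma$ leaves $F$ fixed, increases each $\ell_i$ at rate $\sqrt2$, and increases $J$ at rate $\sqrt2\,(I-S)$. So, given $K^\perp$, (G2) fails on a set of $\sigma$ of length $O(N^{-2})$. The logarithm of $L_\theta\,\phi_{1/N}(\sigma)$ is $O(N)$-Lipschitz on $|\sigma|\le7$. This set therefore contributes $O(1/N)\,\EE L_\theta$.

For (G3), multiply the density in Lemma~\ref{lem:density} by $L_\theta$ and integrate over $|F|\le N\delta$. The resulting measure on $(\ell,\tilde K)$ has density at most $Ce^{\ell^\top P\ell/4}$ with respect to the product of $\mu_\psi^{\otimes N}$ and the GOE law. By Lemma~\ref{lem:weights}(c), this density is bounded in $L^{8/7}$. So we may ignore events whose probability under the product law is $o(1)$, uniformly in $\theta$.

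Under that law, $\cD_\eta(\tilde J)$ and $\sum_i\log\psi_*(\ell_i)$ have variance $O(N)$ for fixed $\eta$, and Lemma~\ref{lem:det}(b) compares their means. The Wegner estimate \cite{Weg} states that, when independent variables with density at most $C$ are added to the diagonal of a fixed symmetric matrix, the expected number of eigenvalues in an interval is at most $CN$ times its length. It gives
\[
 \EE\bigl[\cD_\eta(\tilde J)-\cD_0(\tilde J)\bigr]\le\pi\|\mu_\psi\|_\infty\,\eta N .
\]
Letting $N\to\infty$ and then $\eta\to0$, we find that with probability $1-o(1)$,
\[
 \cD_0(\tilde J)\ge\sum_i\log\psi_*(\ell_i)-\tfrac N2t_*^2-\tfrac\varepsilon2N\qquad\text{and}\qquad\|\tilde K\|\le6 .
\]
Now apply \eqref{eq:rank} with $\eta=N^{-4}$. If (G2) holds, then
\[
 \log|\det J^\circ|\ge\cD_\eta(J)-C\log N\ge\cD_0(\tilde J)-C\log N ,
\]
which gives (G3).
\end{proof}

\begin{theorem}\label{thm:main}
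Let the couplings $k_{ij}$, $1\le i<j\le N$, be independent standard Gaussians, or uniformly distributed on the unit sphere. Then the number $\cN$ of real solutions of \eqref{eq:kur}, up to rotation, satisfies
\[
 \cN^{1/N}\longrightarrow\Lambda\quad\text{in probability}\qquad\text{and}\qquad(\EE\cN)^{1/N}\longrightarrow\Lambda .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:upper} and Markov's inequality, only the lower bound in probability remains. Assume that $\|K\|\le6$ and that the conclusion of Lemma~\ref{lem:good} holds.

By (G1), (G2) and the Newton--Kantorovich theorem, each good $\theta$ lies within $2N^4\delta$ of a solution. Fix a solution obtained in this way, and let $T$ be the $N^{-10}$-neighborhood of its rotation orbit. On $T$, the map $F$ is injective up to rotation, and $\log|\det J^\circ|$ and $\sum_i\log\psi(\ell_i)$ vary by $O(1)$. Change variables from $\theta$ to $(F_1,\dots,F_{N-1},\theta_N)$. By (G3) and the bounds $\psi_*\le\psi\le(1+2\varepsilon)\psi_*$,
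\[
 \int_TL_\theta\,\frac{d\theta}{(2\pi)^N}\le\frac{C\,e^{Nt_*^2/2+3\varepsilon N}}{(\sqrt{2\pi}\,\Psi_*)^N}=Ce^{3\varepsilon N}\Lambda^{-N}.
\]

Moving the last two angles of a good configuration by at most $\delta N^{-3}$ changes $L_\theta$ by a bounded factor. Under $\nu$, the other angles have density at most $N$ with respect to the uniform law. So the good configurations assigned to one solution contribute at most $N^Ce^{3\varepsilon N}\Lambda^{-N}$ to $\int L_\theta\,d\nu$. Their total contribution is at least $1/N$. Hence $\cN\ge N^{-C}e^{-3\varepsilon N}\Lambda^N$, and $\varepsilon$ is arbitrary.
\end{proof}

The complex root count is almost surely $\binom{2N-2}{N-1}$ \cite{CKL}, which gives the following.

\begin{corollary}
With high probability, the proportion of complex solutions that are real is $(\Lambda/4+o(1))^N$, and the proportion of real solutions that are trivial is $(2/\Lambda+o(1))^N$.
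\end{corollary}

\begin{corollary}\label{cor:index}
For every $\varepsilon>0$ there is $c>0$ such that, with high probability, all but a proportion $e^{-cN}$ of the real solutions have between $(\frac12-\varepsilon)N$ and $(\frac12+\varepsilon)N$ unstable directions.
\end{corollary}

\begin{proof}
A nondegenerate solution has $(N-1-\sig J)/2$ unstable directions. Apply Markov's inequality to the second bound of Proposition~\ref{prop:upper}, and divide by the lower bound of Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

For Question~\ref{q1}, we showed that a typical complete network of identical oscillators has $(2.2225\ldots+o(1))^N$ real solutions. For Question~\ref{q2}, we showed that nearly all of them are saddles of middle index.

These results concern centered Gaussian couplings and equal natural frequencies. We have not treated sparse graphs, couplings of one sign, or unequal frequencies. We also do not settle the extremal problem, which asks how close the real count can come to $\binom{2N-2}{N-1}$ for specially chosen couplings.

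\appendix
\section{Elementary lemmata}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:angle}]
Take $G$ diagonal and put $\gamma=\cos2\theta$, so that $a=(1-m\gamma)/s^2$. Then $\oint(sa)^{-2}=1/s$. Also $2\lambda(1-a)=\kappa(\gamma-m)$ with $\kappa=2\lambda m/s^2$. By the Cauchy--Schwarz inequality, it suffices to find $\kappa\in[0,4m/s^2]$ such that
\begin{equation}\label{eq:bessel}
 \kappa m-\log\mathsf I_0(\kappa)\ge\varphi(m):=-\tfrac12\log(1-m^2)+\tfrac5{12}m^2 ,
\end{equation}
where $\mathsf I_0(\kappa)=\oint e^{\kappa\gamma}$.

For $m\le\frac12$, take $\kappa=2m$. Use $\log\mathsf I_0(\kappa)\le\kappa^2/4$, and $-\log(1-x)\le\frac76x$ on $[0,\frac14]$.

On $[0.5,0.7]$ take $\kappa=\frac32$, and on $[0.7,0.75]$ take $\kappa=2$. Since $\varphi$ is convex, only the endpoints need checking. They follow from
\[
 \log\mathsf I_0(\tfrac32)<0.5,\quad\log\mathsf I_0(2)<0.83,\quad\varphi(0.5)<0.249,\quad\varphi(0.7)<0.541,\quad\varphi(0.75)<0.648 .
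\]

For $m\ge\frac34$, take $\kappa=1/s^2>\frac94$. The function $h=1-\frac1{2\kappa}-\mathsf I_0'/\mathsf I_0$ satisfies $h'=h^2-2h+\frac1{4\kappa^2}$, and $h(\frac94)=0.0429\ldots<\frac4{81}$. At a point $\kappa\ge\frac94$ where $h=\frac1{4\kappa^2}$, we would have $h'<-\frac1{2\kappa^3}$. So $h<\frac1{4\kappa^2}$ for all $\kappa\ge\frac94$, and
\[
 \log\bigl(\sqrt{2\pi\kappa}\,e^{-\kappa}\mathsf I_0(\kappa)\bigr)=\int_\kappa^\infty h\le\frac1{4\kappa}.
\]
Moreover $\kappa(1-m)=\frac12+\frac{s^2}{2(1+m)^2}\le\frac12+\frac{s^2}6$. The left side of \eqref{eq:bessel} is therefore at least $-\log s+\frac12\log(2\pi/e)-\frac5{12}s^2$. This exceeds $\varphi(m)$, because $\frac12\log(2\pi/e)>\frac5{12}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Let $p=|D_{12}|$. Then $p\le|\omega|$ and $D\preceq(1+p)I$. Since $\psi$ is convex and positive, adding independent noise to raise both variances to $1$ can only increase the expectation. Let $c_k(b)$ be the orthonormal Hermite coefficients of $\psi(\,\cdot+b)/\EE\psi(g)$, and let $T(b)=\sum_kc_k(b)^2p^k$. By Mehler's formula and the Cauchy--Schwarz inequality, the left side is at most $\sqrt{T(d_1)T(d_2)}$. So it suffices to show that
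\[
 T(b)\le(1+0.4p^2)\,e^{0.99z},\qquad z=b^2/(1+p).
\]
We have $c_0=\chi(b)\le1+0.31b^2$ and $|c_1|=|\chi'(b)|\le0.62|b|$. Together with \eqref{eq:psi}, this gives
\begin{align*}
 T(b)&\le(1-p^2)c_0^2+p(1-p)c_1^2+p^2(1.2+0.87b^2)\\
 &\le1+0.2p^2+(0.62+1.13p)z+0.17z^2 .
\end{align*}
On the other hand,
\[
 (1+0.4p^2)e^{0.99z}\ge1+0.4p^2+(0.99+0.39p^2)z+0.49z^2 .
\]
The difference of the two bounds is $(0.2p^2+0.32z^2)+(0.37+0.39p^2)z-1.13pz$. By the AM--GM inequality, it is at least $(0.5+0.75-1.13)pz\ge0$.
\end{proof}

\end{document}
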